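\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\mathfrak G}
\newcommand{\F}{\mathrm F}
\newcommand{\cc}{\circledcirc}
\newcommand{\Liegra}{\textup{Lie-gra}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\os}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

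\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{\sc Remark}
\newtheorem{example}[equation]{\sc Example}
\newtheorem{cexample}[equation]{\sc Counterexample}

\title{Lie-graph algebras and formal groups over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the integration theorem of Campos and Vallette to Lie-graph algebras with divided powers over any commutative ring, and we prove its converse: every formal group law arises in this way. The converse rests on an integral presentation of the Lie-graph operad, whose only relations express the associativity of the group law. Over the rational numbers only the Jacobi identity remains, so every differential graded Lie algebra is a Lie-graph algebra. We also show that the Goldman--Millson theorem holds for all these algebras exactly when the ground ring contains the rational numbers, and we find the optimal nilpotency bound under which it survives otherwise.
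\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf Integration of Lie-graph algebras}
Campos and Vallette \cite{CV25} showed that deformation complexes of properadic structures are algebras over an operad $\Liegra$ spanned by directed graphs. Their main theorem identifies the gauge group of a complete Lie-graph algebra with a group $\G$ whose product, and whose action on Maurer--Cartan elements, are explicit sums of graphs.

That theorem has two hypotheses: the ground field has characteristic zero, and the Lie bracket comes from a Lie-graph structure. We show that the first can be replaced by divided powers, which convolution algebras always carry. The second turns out to be no restriction. In characteristic zero every Lie algebra satisfies it, and over any ring so does the Lie algebra of every formal group law.

\medskip
\paragraph*{\bf Context and earlier work}
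Explicit integration of pre-Lie algebras in characteristic zero goes back to Agrachev--Gamkrelidze \cite{AG81} and Dotsenko--Shadrin--Vallette \cite{DSV16}. The graph version \cite{CV25} is applied to homotopy bialgebras in \cite{CV25b}. Also in characteristic zero, Foissy \cite{Foi17} studied the operad $\mathbf b_\infty$ of Hopf algebra structures on a symmetric coalgebra, its group law, and its morphisms to operads of oriented graphs. Our use of two products on disconnected graphs follows his work and that of Loday--Ronco \cite{LR06}.

Over a general ring, the closest result is due to Verstraete \cite{Ver23}. He integrated pre-Lie algebras with divided powers, in the sense of Fresse \cite{Fre00} and Cesaro \cite{Ces15}. He also proved a version of the Goldman--Millson theorem \cite{GM88} for such algebras in non-negative cohomological degrees, with artinian coefficients. Homotopy invariant theories in positive characteristic are known for $A_\infty$-algebras \cite{MR22}, for brace algebras \cite{Ver25}, and for homotopy analogues of Lie algebras \cite{RiL23}.

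\medskip
\paragraph*{\bf Lie-graph algebras and formal groups}
Let $R$ be a commutative ring. Divided powers provide operations $\os G$ that play the role of $G/|\Aut G|$.

\medskip\noindent
\textbf{Theorem \ref{thm:integration}.}
\emph{For every complete dg Lie-graph algebra with divided powers $\g$ over $R$, the product
\[(1+x)\cc(1+y)=1+\sum_{G\ 2\text{-leveled}}\os G(x,y)\]
makes $1+\F_1\g_0$ a group, which acts on Maurer--Cartan elements by an explicit sum of graphs with integer coefficients.}

\medskip
For $R\supset\QQ$ this is the theorem of \cite{CV25}, and on rooted trees it gives the formulas of \cite{Ver23}. Some hypothesis like divided powers is needed in every positive characteristic (Counterexample~\ref{cex:plain}).

Our main result is the converse. Let $X$ be the $\Sy$-module spanned by the graphs of Definition~\ref{def:irreducible}, let $Y$ be the trivial representation in each arity $\geq2$, and write $\vee$ for the coproduct of operads and $\cT$ for the free operad.

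\medskip\noindent
\textbf{Theorems \ref{thm:presentation}, \ref{thm:converse} and \ref{thm:rational}.}
\emph{There are isomorphisms of operads
\[\Liegra\cong\mathbf b_\infty\vee\cT(X)\ \text{ over }\ZZ,
\qquad \Liegra\cong\Lie\vee\cT(Y\oplus X)\ \text{ over }\QQ.\]
A Lie-graph structure with divided powers on a free $R$-module is the same as a formal group law together with arbitrary divided operations indexed by $X$. For $R\supset\QQ$, every complete dg Lie algebra has a natural Lie-graph structure in which $\cc$ is the Baker--Campbell--Hausdorff product.}

\medskip
In \cite{CV25} it is shown, by a dimension count, that $\Liegra$ is not finitely generated. The isomorphisms above give its generators and relations. The combinatorial input is a variant of Gallai's modular decomposition of graphs \cite{Gal67}.

\medskip
\paragraph*{\bf Homotopy invariance}
In characteristic zero, filtered quasi-isomorphisms preserve the set $\pi_0\Del$ of gauge classes of Maurer--Cartan elements \cite{GM88,DR15}. One would like the same over any ring. This is false, and we locate the failure exactly. Let $p$ be the least prime that is not invertible in $R$, assuming there is one.

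\medskip\noindent
\textbf{Theorem \ref{thm:GM}.}
\emph{A filtered quasi-isomorphism $\g\to\h$ is always surjective on $\pi_0\Del$. It is bijective if $\h_1=0$, or if $\F_{p+1}\h=0$, or if $\h$ is the convolution algebra of an $\Sy$-free coproperad. It need not be injective when $\F_{p+2}\h=0$.}

\medskip
Thus the deformation theory of maps out of the cobar construction of an $\Sy$-free coproperad is invariant under quasi-isomorphisms over every ring (Corollary~\ref{cor:properads}).

\medskip
\paragraph*{\bf Conventions}
Complexes are $\ZZ$-graded, with differentials of degree $-1$. We view $\Sy$-modules as functors on non-empty finite sets, with composite product $\circ$ and unit $\cI$. A \emph{graph} is a finite directed graph without multiple edges or directed cycles. Edges point downwards, $|G|$ is the number of vertices, and graphs are connected unless we say otherwise. A graph is \emph{$k$-leveled} if its vertices are placed on $k$ levels, possibly empty and numbered from the bottom, so that every edge goes to a strictly lower level.

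\section{Lie-graph algebras with divided powers}

We first present the operad by generators and relations. We then introduce divided powers and check that convolution algebras have them.

\subsection{The operad and its presentation}
Let $\cP(S)$ be the free abelian group on the graphs with vertex set $S$. Given a partition $\pi$ of $S$, a graph $H$ on $\pi$ and graphs $G_B$ on the blocks $B\in\pi$, set
\begin{equation}\label{eq:comp}
H\circ(G_B)_{B\in\pi}=\sum G .
\end{equation}
The sum is over the graphs $G$ that restrict to $G_B$ on each block, and that have some edge from $B$ to $B'\neq B$ exactly when $H$ has the edge $B\to B'$. This is the operad $\cP=\Liegra$ of \cite{CV25}, taken over $\ZZ$. We write $\overline\cP$ for its part of arity $\geq2$. One term of \eqref{eq:comp} has all the permitted edges; we denote it by $H[G_B]$. The other terms have fewer edges.

Let $K_{I,J}$ be the complete bipartite graph with bottom set $I$ and top set $J$. We also write $K_{i,j}$ when $|I|=i$ and $|J|=j$. The operation $x\star y=K_{1,1}(x,y)$ has $x$ at the bottom, and its graded commutator is the Lie bracket. Let $m_{I,J}$ be the sum of the connected spanning subgraphs of $K_{I,J}$. If $I$ or $J$ is empty, it is the identity in arity one and zero otherwise. For disjoint non-empty sets $I,J,L$ we have
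\begin{equation}\label{eq:rel}
\sum_{\pi\vdash I\sqcup J}m_{\pi,L}\big((m_{B\cap I,B\cap J})_{B\in\pi};L\big)
=\sum_{\pi\vdash J\sqcup L}m_{I,\pi}\big(I;(m_{B\cap J,B\cap L})_{B\in\pi}\big).
\end{equation}
Indeed, both sides are the sum of the $3$-leveled graphs with levels $I,J,L$. They sort these graphs by the components of the two lower, respectively upper, levels. The operad $\mathbf b_\infty$ is generated by symbols $m_{I,J}$, for $I$ and $J$ non-empty, subject to \eqref{eq:rel}.

\begin{definition}[Irreducible graph]\label{def:irreducible}
A set $M$ of vertices is a \emph{module} if every vertex outside $M$ is related in the same way to all vertices of $M$: by an incoming edge, by an outgoing edge, or by none. A graph with at least two vertices is \emph{irreducible} if its only connected modules are the singletons and the whole graph. We denote by $X$ the $\Sy$-module spanned by the irreducible graphs other than the $K_{I,J}$.
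\end{definition}

The first element of $X$ is the directed path on three vertices. Let $E$ be spanned by all irreducible graphs. Map it to $\cP$ by $K_{I,J}\mapsto m_{I,J}$ and by the inclusion on $X$. Let $\Rel$ be spanned by symbols $r_{I,J,L}$, and let $\iota\colon\Rel\to E\circ(\cI\oplus E)$ send $r_{I,J,L}$ to the left side of \eqref{eq:rel} minus the right side. Composition in $\cP$ gives a complex
\[\Rel\circ\cP\xrightarrow{\ \delta\ }E\circ\cP\xrightarrow{\ \mu\ }\overline\cP\longrightarrow0,\]
where $\delta$ is $\iota\circ\cP$ followed by $E\circ(\id,\mu)$. The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:split}
There are morphisms of $\Sy$-modules over $\ZZ$, $s\colon\overline\cP\to E\circ\cP$ and $\eta\colon E\circ\cP\to\Rel\circ\cP$, such that $\mu s=\id$ and $s\mu+\delta\eta=\id$.
\end{proposition}

\begin{theorem}\label{thm:presentation}
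The morphism $\mathbf b_\infty\vee\cT(X)\to\Liegra$ is an isomorphism of operads over $\ZZ$.
\end{theorem}

\begin{proof}
Call the source $\cP'$. The morphism is bijective in arity one. Suppose that it is bijective in arities less than $n$, where $n\geq2$. Since $E$ and $\Rel$ vanish in arity one, we have $(E\circ\cP')(n)=(E\circ\cP)(n)$, and likewise for $\Rel$. The surjection $(E\circ\cP')(n)\to\cP'(n)$ kills the image of $\delta$. It therefore induces a surjection $\operatorname{coker}\delta(n)\to\cP'(n)$. Its composite with $\cP'(n)\to\cP(n)$ is bijective by Proposition~\ref{prop:split}, so both maps are bijective.
\end{proof}

\subsection{Divided powers and the complete setting}
For an $\Sy$-module $M$ and a complex of $R$-modules $V$, put
\[\Gamma(M,V)=\bigoplus_{n\geq1}\big(M(n)\otimes V^{\otimes_R n}\big)^{\Sy_n}.\]
There is a natural map $\nabla\colon\Gamma(M,\Gamma(N,V))\to\Gamma(M\circ N,V)$. Its component on a partition is obtained by identifying the inputs of $M$ with the blocks, and the inputs of each copy of $N$ with the elements of a block. By invariance, it does not depend on these identifications. The map $\nabla$ is associative, as one sees on each pair of nested partitions. Hence $\Gamma(\cP,-)$ is a monad \cite{Fre00}.

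Suppose that $M$ and $N$ have bases permuted by the symmetric groups, and that $V$ is free and concentrated in degree $0$. Then $\nabla$ is bijective, because it matches the bases of orbit sums on the two sides.

\begin{definition}[Divided powers]
A \emph{dg Lie-graph algebra with divided powers}, or \emph{$\Gamma\cP$-algebra}, is an algebra $\rho\colon\Gamma(\cP,\g)\to\g$ over this monad.
\end{definition}

If $R\supset\QQ$, the norm map from coinvariants to invariants is an isomorphism of monads. A $\Gamma\cP$-algebra is then an ordinary dg Lie-graph algebra.

Let $\Lambda$ be a subring of $\QQ$, and let $W$ be a graded $\Lambda$-module with a finite homogeneous basis. A graph $G$ with vertices coloured by basis elements determines a tensor. If the automorphisms of the coloured graph fix this tensor, its orbit sum $\os G$ is defined. These orbit sums form a basis of $\Gamma(\cP,W)$. The norm map identifies $\os G$ with $G/|\Aut G|$ in the free rational Lie-graph algebra. If the basis elements are sent to elements $x_1,\dots,x_r$ of a $\Gamma\cP$-algebra, we write $\os G(x_1,\dots,x_r)$ for the image of $\os G$.

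\begin{definition}[Complete algebra]
A $\Gamma\cP$-algebra is \emph{complete} if it has a complete filtration by subcomplexes $\g=\F_0\g\supset\F_1\g\supset\cdots$ such that $\os G(x_1,\dots,x_r)\in\F_{\sum k_v}\g$ whenever the colour of each vertex $v$ is sent to $\F_{k_v}\g$.
\end{definition}

We evaluate series $\sum c_G\os G$ only when all colours are sent to $\F_1\g$, apart from some that occur a bounded number of times in each term. Such series converge.

\begin{lemma}\label{lem:transfer}
Let $R$ be a $\Lambda$-algebra. Consider an identity built by substitution and differentiation from such series with coefficients in $\Lambda$. If it holds in the completed free rational dg Lie-graph algebra on its variables, then it holds in every complete $\Gamma\cP$-algebra over $R$.
\end{lemma}

\begin{proof}
Let $W$ be spanned over $\Lambda$ by the variables and their differentials. Then $\Gamma(\cP,W)$ is torsion-free, so it embeds in the free rational algebra. Evaluation $\Gamma(\cP,W)\to\g$ is a morphism of $\Gamma\cP$-algebras over $\Lambda$. The operations of $\g$ are continuous, since $\os G(x+x',\dots)-\os G(x,\dots)$ is a combination of orbit sums that all contain $x'$. Hence we may pass to the limit.
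\end{proof}

\subsection{Convolution algebras}
For an $\Sy$-bimodule $M$, let $\cG(M)=\bigoplus_\gamma\gamma(M)$. Here $\gamma$ runs over the isomorphism classes of properadic graphs, which may have multiple edges and labelled legs, and which have at least one vertex. The summand $\gamma(M)$ is the module of coinvariants of $\bigotimes_vM(v)$ under the automorphisms that fix the legs. Substitution makes $\cG$ a monad. Summing over the partitions of $\gamma$ into connected subgraphs with acyclic quotient makes it a comonad.

Let $Q$ be a dg properad, that is, a dg algebra over the monad; units play no role here. A \emph{weighted coproperad} is a dg coalgebra $(C,\Delta)$ over the comonad, with a decomposition $C=\bigoplus_{w\geq1}C_w$ such that $\Delta$ preserves the weight and $d$ does not raise it. Put $\g_{C,Q}=\Hom_\Sy(C,Q)$, and let $\F_k$ consist of the maps that vanish in weights less than $k$.

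\begin{proposition}\label{prop:conv}
Over any ring, $\g_{C,Q}$ is a complete $\Gamma\cP$-algebra, naturally in $Q$.
\end{proposition}

\begin{proof}
An element $t\in\Gamma(\cP,\g_{C,Q})$ has a coefficient $t_G\in\g_{C,Q}^{\otimes S}$ for each graph $G$ on $S$, compatibly with isomorphisms. Let $G(\gamma)$ be obtained from $\gamma$ by deleting the legs and merging parallel edges. By invariance, $t_{G(\gamma)}$ induces a map of coinvariants $\gamma(C)\to\gamma(Q)$. Define
\[\rho(t)\colon C\xrightarrow{\Delta}\cG(C)\xrightarrow{t}\cG(Q)\longrightarrow Q .\]
The map $\rho$ commutes with differentials and is the identity in arity one.

Let $u\in\Gamma(\cP,\Gamma(\cP,\g_{C,Q}))$. By the coassociativity of $\Delta$ and the associativity of $Q$, the map $\rho(\Gamma(\cP,\rho)u)$ is given by the same formula, with the following tensor acting on $\gamma$. It is the sum, over the partitions $\pi$ of $G=G(\gamma)$ into connected blocks with acyclic quotient, of the coefficients of $\nabla u$ at $(G/\pi;(G|_B)_B)$. By \eqref{eq:comp}, this is the coefficient of $G$ in the monadic product of $u$. So $\rho$ is an algebra structure. The filtration is complete, and it is compatible with $\rho$ because $\Delta$ preserves weights.
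\end{proof}

For $R\supset\QQ$, these operations are those of \cite{CV25}.

\section{Integration theory and its converse}

\subsection{The group and its action}
Let $x,y$ have degree $0$ and let $z$ be homogeneous. Consider the following series with integer coefficients:
\begin{itemize}
\item $\Phi(x,y)$ is the sum of the $\os G$ over $2$-leveled graphs, with $x$ at the bottom and $y$ on top;
\item $x^-=\sum_G(-1)^{|G|}\os G(x)$;
\item $\mathsf B(x,z,y)$ is the sum of the $\os G$ over $3$-leveled graphs with levels coloured $x,z,y$ and exactly one middle vertex;
\item $\mathsf T(x,z,y)$ is the sum of the $\os G$ over $2$-leveled graphs with $y$ on top and $x$ at the bottom, except for exactly one bottom vertex coloured $z$.
\end{itemize}
For $\alpha$ of degree $-1$, put $\kappa(\alpha)=d\alpha+\alpha\star\alpha$ and $d_\alpha=d+[\alpha,-]$. The set $\MC(\g)$ is defined by $\kappa(\alpha)=0$. Let $\ell(G)$ be the number of total orders on the vertices of $G$ in which every edge decreases.

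\begin{theorem}\label{thm:integration}
Let $\g$ be a complete $\Gamma\cP$-algebra over a commutative ring $R$.
\begin{enumerate}
\item The product $(1+x)\cc(1+y)=1+\Phi(x,y)$ makes $\G=1+\F_1\g_0$ a group, and $(1+x)^{-1}=1+x^-$.
\item The formula
\[(1+x)\cdot\alpha=\mathsf B(x,\alpha,x^-)-\mathsf T(x,dx,x^-)\]
defines an action of $\G$ on $\g_{-1}$. It satisfies $\kappa((1+x)\cdot\alpha)=\mathsf B(x,\kappa(\alpha),x^-)$, so it preserves $\MC(\g)$.
\item \textup{(Campos--Vallette)} If $R\supset\QQ$, then $\exp(x)=1+\sum_G\frac{\ell(G)}{|G|!}\os G(x)$ is an isomorphism $(\F_1\g_0,\BCH)\to\G$, and
\begin{equation}\label{eq:gauge}
\exp(x)\cdot\alpha=\alpha-\sum_{j\geq1}\frac1{j!}\ad_x^{\,j-1}(d_\alpha x).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may work in a completed free rational dg Lie-graph algebra $\mathfrak f$. Let $A$ be its completed symmetric algebra. It is spanned by coloured graphs that may be disconnected or empty, and its commutative product is disjoint union. For $x\in\mathfrak f_0$, write $\Exp(x)=\sum_n x^n/n!$. The map $\Exp$ is injective.

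Define $a*b$ as the sum of all graphs obtained from $a\sqcup b$ by adding a set of edges, possibly empty, from $b$ to $a$. This makes $A$ a unital dg associative algebra. For $a,b\in\mathfrak f$ we have $a*b=ab+a\star b$. Hence the commutator of $*$ restricts to the Lie bracket of $\mathfrak f$, and $\alpha*\alpha=\alpha\star\alpha$ for odd $\alpha\in\mathfrak f$.

Let $a_1,\dots,a_k$ be monomials in elements of $\mathfrak f$. In each term of $a_1*\dots*a_k$, record which pairs of factors are joined by a new edge. This gives a $k$-leveled graph $H$ on the factors, possibly disconnected. By \eqref{eq:comp}, the terms with a given $H$ add up to the product of the actions of the components of $H$. The exponential formula now gives
\begin{equation}\label{eq:levels}
\Exp(x_1)*\dots*\Exp(x_k)=\Exp\Big(\sum_{G\ k\text{-leveled}}\os G(x_1,\dots,x_k)\Big).
\end{equation}
In the same way, separating the component that contains $z$, we get
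\begin{equation}\label{eq:marked}
\begin{aligned}
\Exp(x)*z*\Exp(y)&=\Exp(\Phi(x,y))\,\mathsf B(x,z,y),\\
(\Exp(x)\,z)*\Exp(y)&=\Exp(\Phi(x,y))\,\mathsf T(x,z,y).
\end{aligned}
\end{equation}

By \eqref{eq:levels}, $\Phi$ is associative, and its unit is $0$. The series $\Exp(x^-)$ is the sum of $(-1)^{|G|}\os G(x)$ over all graphs, connected or not. So the coefficient of $\os G(x)$ in $\Exp(x^-)*\Exp(x)$ is $\sum_S(-1)^{|G|-|S|}$, where $S$ runs over the sets of vertices without incoming edges. This vanishes unless $G$ is empty. Every element thus has a left inverse, which proves (1).

Put $f=\Exp(x)$, so that $df=\Exp(x)\,dx$. By \eqref{eq:marked},
\[(1+x)\cdot\alpha=f*\alpha*f^{-1}-df*f^{-1}.\]
This is the usual gauge action in a dg associative algebra. It is a group action, and it conjugates $d\alpha+\alpha*\alpha$ by $f$. This proves (2).

Finally, $x^{*n}=\sum_{|G|=n}\ell(G)\os G(x)$, where $G$ may be disconnected. The number $\ell(G)/|G|!$ is multiplicative under disjoint union. Hence the exponential of $x$ for the product $*$ is $\Exp(\exp(x)-1)$. The identities in (3) are now the classical ones in $(A,*)$. The map $\exp$ is bijective because $\exp(x)-1$ is $x$ plus terms of higher order.
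\end{proof}

The same argument transfers two more identities from $(A,*)$ to every $\Gamma\cP$-algebra:
\begin{equation}\label{eq:bianchi}
d_\alpha\kappa(\alpha)=0,\qquad d_\alpha^2=[\kappa(\alpha),-].
\end{equation}

\begin{remark}
Let $\Omega_G(k)$ be the number of ways to place the vertices of $G$ on $k$ levels. It is a polynomial in $k$, the strict order polynomial. By \eqref{eq:levels}, $(1+x)^k=1+\sum_G\Omega_G(k)\os G(x)$. Over $\QQ$, differentiating at $k=0$ gives
\[\log(1+x)=\sum_G\Omega_G'(0)\,\os G(x).\]
Such a formula was asked for in \cite{CV25}. These coefficients are known: see \cite{Mur06} for rooted trees and \cite{GKK26} for general graphs.
\end{remark}

\begin{cexample}\label{cex:plain}
Ordinary Lie-graph algebras over a field $k$ of characteristic $p$ cannot be integrated in general. Let $D$ be a nilpotent Jordan block on $M=k^{p+1}$. On $kt\oplus M$, set $m\star t=Dm$ for $m\in M$, and let the other products vanish. This is a pre-Lie algebra, hence a Lie-graph algebra through the projection onto rooted trees \cite{CV25}. Inner derivations act on $M$ by multiples of $D$, and $D^p$ is not such a multiple. So $\ad_t^p$ is not inner. The Lie algebra of a formal group over $k$ is restricted, so no formal group has this Lie algebra.
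\end{cexample}

\subsection{Every formal group law is a graph law}
Let $V$ be a free $R$-module in degree $0$, of any rank, and put $\Gamma^iV=(V^{\otimes i})^{\Sy_i}$. A \emph{formal group law} on $V$ is a family of linear maps $\Phi_{i,j}\colon\Gamma^iV\otimes\Gamma^jV\to V$, for $i,j\geq1$, such that
\[\Phi(x,y)=x+y+\sum_{i,j\geq1}\Phi_{i,j}(x^{\otimes i}\otimes y^{\otimes j})\]
is associative on $V\otimes\mathfrak m$ for every nilpotent ideal $\mathfrak m$ of a commutative $R$-algebra. In finite rank this is the usual notion. Since
\[\Gamma(E,V)=\bigoplus_{i,j\geq1}\Gamma^iV\otimes\Gamma^jV\ \oplus\ \Gamma(X,V),\]
a $\Gamma\cP$-structure on $V$ restricts along $E\to\cP$ to maps $\Phi_{i,j}$ and to a map $\xi\colon\Gamma(X,V)\to V$. The resulting series $\Phi$ is the sum over $2$-leveled graphs. It is therefore the product of the group $\G$ of the algebra $V\otimes\mathfrak m$, filtered by the powers of $\mathfrak m$.

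\begin{theorem}\label{thm:converse}
Over any commutative ring, restriction is a bijection from the $\Gamma\cP$-structures on $V$ to the pairs consisting of a formal group law on $V$ and an arbitrary linear map $\xi\colon\Gamma(X,V)\to V$.
\end{theorem}

\begin{proof}
We use the isomorphisms $\nabla$ without further mention. A family $(\Phi_{i,j},\xi)$ is a linear map $\theta\colon\Gamma(E,V)\to V$. Consider the map
\[\theta_{\Rel}=\theta\,\Gamma(E,(\id,\theta))\,\iota\colon\ \Gamma(\Rel,V)=\bigoplus_{i,j,l\geq1}\Gamma^iV\otimes\Gamma^jV\otimes\Gamma^lV\longrightarrow V .\]
Its value on $x^{\otimes i}\otimes y^{\otimes j}\otimes z^{\otimes l}$ is the component of degree $(i,j,l)$ of
\[\Phi(\Phi(x,y),z)-\Phi(x,\Phi(y,z)).\]
The components in which one of the degrees is zero always vanish. Take for $x,y,z$ generic combinations of basis vectors over truncated polynomial rings. The coefficients of the tensors above then span $\Gamma(\Rel,V)$. So $\Phi$ is a formal group law if and only if $\theta_{\Rel}=0$. By \eqref{eq:rel}, this holds when $\theta$ is the restriction of a $\Gamma\cP$-structure.

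Conversely, suppose that $\theta_{\Rel}=0$. Any structure $\rho$ extending $\theta$ satisfies
\begin{equation}\label{eq:extend}
\rho\mu=\theta\,\Gamma(E,\rho)\quad\text{on }\Gamma(E\circ\cP,V).
\end{equation}
It must therefore be the identity in arity one, and $\theta\,\Gamma(E,\rho)\,s$ in higher arities. This determines $\rho$ recursively, and we take it as the definition.

We prove \eqref{eq:extend} by induction on the arity $n$. Proposition~\ref{prop:split} gives
\[\theta\,\Gamma(E,\rho)=\rho\mu+\theta\,\Gamma(E,\rho)\,\delta\eta .\]
In arity $n$, the map $\delta$ uses $\mu$ only in arities less than $n$. The induction hypothesis and the naturality of $\iota$ then give
\[\theta\,\Gamma(E,\rho)\,\delta=\theta_{\Rel}\,\Gamma(\Rel,\rho)=0 .\]
This proves \eqref{eq:extend}. In particular $\rho$ extends $\theta$.

It remains to prove $\rho\gamma=\rho\,\Gamma(\cP,\rho)$ on $\Gamma(\cP\circ\cP,V)$, where $\gamma$ is the operadic composition. We argue by induction on the arity of the outer factor, the case of arity one being trivial. Since $\mu$ has a section, we may precompose with $\mu\circ\cP$. By \eqref{eq:extend} and the induction hypothesis,
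\begin{align*}
\rho\gamma(\mu\circ\cP)&=\rho\mu(E\circ\gamma)=\theta\,\Gamma(E,\rho\gamma)
=\theta\,\Gamma(E,\rho)\,\Gamma(E\circ\cP,\rho)\\
&=\rho\mu\,\Gamma(E\circ\cP,\rho)=\rho\,\Gamma(\cP,\rho)(\mu\circ\cP).\qedhere
\end{align*}
\end{proof}

In both settings the Lie bracket is the commutator of $\Phi_{1,1}$. We obtain a form of Lie's third theorem valid over any ring.

\begin{corollary}
A Lie bracket on a free $R$-module is the bracket of a formal group law if and only if it comes from a Lie-graph structure with divided powers.
\end{corollary}

\subsection{Every Lie algebra is a Lie-graph algebra}
Over $\QQ$, a formal group law amounts to a Lie bracket and a change of coordinates. This classical principle \cite{Laz55} turns Theorem~\ref{thm:presentation} into the following statement.

\begin{theorem}\label{thm:rational}
There is an isomorphism $\Lie\vee\cT(Y\oplus X)\cong\Liegra$ of operads over $\QQ$. It sends the bracket to the commutator of $\star$, and $Y$ to the polarised terms of $\exp$.

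Consequently, every complete dg Lie algebra over $R\supset\QQ$ has a natural complete Lie-graph structure that induces its bracket and satisfies $\exp(x)=1+x$. For this structure, $\BCH(x,y)=\Phi(x,y)$, and the gauge action is given by Theorem~\ref{thm:integration}\,(2).
\end{theorem}

\begin{proof}
Let $\mathcal O$ be a rational operad. By polarisation, morphisms $\mathbf b_\infty\to\mathcal O$ correspond to associative series $x+y+(\text{mixed terms})$ in the free complete $\mathcal O$-algebra on $x,y$. Likewise, maps $Y\to\mathcal O$ correspond to series $x+(\text{higher terms})$ in one variable. The latter are invertible under substitution.

Take $\mathcal O=\Lie\vee\cT(Y\oplus X)$, with its tautological series $\varepsilon(x)$. Define $\varphi\colon\mathcal O\to\cP$ by sending the bracket to the commutator and $\varepsilon$ to $\exp-1$, and by the inclusion on $X$. By Theorem~\ref{thm:presentation}, there is a morphism $\psi\colon\cP\to\mathcal O$ that is the identity on $X$ and sends $\Phi$ to
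\[\Psi(x,y)=\varepsilon\big(\BCH(\varepsilon^{-1}(x),\varepsilon^{-1}(y))\big).\]
Theorem~\ref{thm:integration}\,(3) says that $\varphi(\Psi)=\Phi$. Hence $\varphi\psi=\id$.

The bilinear term of $\Psi$ is $\frac12[x,y]$ plus a symmetric operation, so $\psi\varphi$ fixes the bracket. Both $\varepsilon$ and $\psi\varphi(\varepsilon)$ solve the equation $f(2x)=\Psi(f(x),f(x))$ with $f(x)=x+\cdots$. In degree $n\geq2$, this equation expresses $(2^n-2)f_n$ in terms of lower components, so the solution is unique. Hence $\psi\varphi=\id$.

Sending $Y$ and $X$ to zero gives a retraction $\cP\to\Lie$. Pulling back along it gives the required structure. Its operations are Lie polynomials, so they respect differentials and filtrations.
\end{proof}

\begin{example}
Under this retraction, $x\star y=\frac12[x,y]$ and the directed path on three vertices acts by zero. For elements of degree $0$,
\[K_{1,2}(x;y,z)=\tfrac1{12}\big([[x,y],z]+[[x,z],y]\big).\]
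The triangle with vertices $x,y,z$ from bottom to top acts by $\frac16[[x,y],z]-\frac1{12}[[x,z],y]$. In general the operations are computed recursively from $\BCH$, so the theorem does not shorten that series.
\end{example}

\section{Homotopy invariance}

In this section all algebras are complete $\Gamma\cP$-algebras with $\g=\F_1\g$. We write $\Del(\g)$ for the groupoid of the action of $\G$ on $\MC(\g)$. A \emph{filtered quasi-isomorphism} is a filtered morphism of algebras that induces quasi-isomorphisms on all $\gr_k=\F_k/\F_{k+1}$. Let $p$ be the least prime that is not invertible in $R$. If $R\supset\QQ$, put $p=\infty$ and $\F_{p+1}=0$.

A weighted coproperad $C$ is called \emph{$\Sy$-free} if $C(0,0)=0$, each $C_w(m,n)$ is a free graded $R[\Sy_m^{\mathrm{op}}\times\Sy_n]$-module, and $d$ strictly lowers the weight. If $C$ is non-negatively graded, the last condition can be arranged by adding the degree to the weight.

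\begin{theorem}\label{thm:GM}
Let $\varphi\colon\g\to\h$ be a filtered quasi-isomorphism.
\begin{enumerate}
\item The map $\pi_0\Del(\g)\to\pi_0\Del(\h)$ is surjective.
\item It is bijective if $\h_1=0$, or if $\F_{p+1}\h=0$, or if $\h=\g_{C,Q}$ with $C$ $\Sy$-free. If $\g_1=\h_1=0$, then $\Del(\varphi)$ is an equivalence.
\item If $p<\infty$, there is such a $\varphi$, with $\F_{p+2}\g=\F_{p+2}\h=0$, that is not injective on $\pi_0\Del$.
\end{enumerate}
\end{theorem}

\subsection{Integrable boundaries}
The proof of (1) and (2) is the usual induction along the filtration. The delicate point is the following property.

\begin{definition}[Integrable boundaries]
An algebra $\h$ has \emph{integrable boundaries} if, for all $\alpha\in\MC(\h)$, $k\geq1$ and $u\in\F_k\h_1$, some element $1+x$ with $x\equiv du\bmod\F_{k+1}$ fixes $\alpha$.
\end{definition}

\begin{lemma}\label{lem:integrable}
In the three cases of Theorem~\ref{thm:GM}\,(2), the algebra $\h$ has integrable boundaries.
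\end{lemma}

\begin{proof}
The case $\h_1=0$ is trivial.

Suppose that $\F_{p+1}\h=0$. Put $z=d_\alpha u$, so that $d_\alpha z=0$ by \eqref{eq:bianchi}. In particular $dz=-[\alpha,z]\in\F_2\h$. The element
\[x=\sum_{|G|<p}\frac{\ell(G)}{|G|!}\os G(z)\]
is defined over $R$ and is congruent to $du$ modulo $\F_{k+1}$. Expand $(1+x)\cdot\alpha-\alpha$ by degree in the variables $z,dz$. For $j<p$, its part of degree $j$ is $-\frac1{j!}\ad_z^{\,j-1}(d_\alpha z)=0$, by \eqref{eq:gauge} and Lemma~\ref{lem:transfer}. Each term of degree at least $p$ contains $\alpha$ or $dz$, so it lies in $\F_{p+1}\h=0$.

Now let $\h=\g_{C,Q}$ with $C$ $\Sy$-free. We treat the universal case. Let $U$ be the free properad on shifted copies of $C$, $C_{\geq k}$ and $C_{\geq k}$, with tautological maps $\alpha,u,v\colon C\to U$ of degrees $-1,1,0$. Give $U$ the derivation for which
\[d\alpha=-\alpha\star\alpha,\qquad du=v,\qquad dv=0\]
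in $\g_{C,U}$. It squares to zero, since $[\alpha\star\alpha,\alpha]=0$ by \eqref{eq:bianchi} for the zero differential. The given pair $(\alpha,u)$ is the image of the tautological one under a morphism $U\to Q$. So we may assume that $Q=U$.

Let $U^{n}_{\leq w}$ be spanned by the graphs of total weight at most $w$ with exactly $n$ vertices of type $u$ or $v$. We claim that this complex is acyclic for $n\geq1$, in every arity other than $(0,0)$. Its differential is the sum of a part that replaces $u$ by $v$, a part that lowers the weight, and a part that preserves the weight and adds a vertex. There are at most $w$ vertices, so by a finite filtration it suffices to treat the first part. Choose a basis of $C$ over the group rings. Then $U$ is spanned by graphs with ordered inputs and outputs at every vertex, and with vertices labelled by basis elements. A connected graph of this kind with a labelled leg has no non-trivial automorphism. Hence the complex is a direct sum of shifts of $(Ru\to Rv)^{\otimes n}$. This proves the claim.

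Let $\mathfrak u^n\subset\g_{C,U}$ consist of the maps sending each $C_w$ to $U^n_{\leq w}$. Then $\mathfrak u^n\subset\F_{nk}$, and the operations are additive in $n$. The complex $(\mathfrak u^n,d_\alpha)$ is complete, with graded pieces $\Hom_\Sy(C_w,U^n_{\leq w})$, where $C_w$ is free and has zero differential. So it is acyclic for $n\geq1$.

Put $x_1=d_\alpha u\in\mathfrak u^1$. The term of $(1+x)\cdot\alpha$ that is linear in $x$ is $-d_\alpha x$, and $d_\alpha x_1=0$. Suppose that $n\geq2$ and that $x_i\in\mathfrak u^i$ have been chosen for $i<n$ with
\[(1+x_1+\dots+x_{n-1})\cdot\alpha=\alpha+c_n+c_{n+1}+\cdots,\qquad c_j\in\mathfrak u^j .\]
The Maurer--Cartan equation gives $d_\alpha c_n=0$. Choose $x_n\in\mathfrak u^n$ with $d_\alpha x_n=c_n$. Adding $x_n$ removes $c_n$ and creates no lower term. The sum $x=\sum_n x_n$ converges, $1+x$ fixes $\alpha$, and $x\equiv du\bmod\F_{k+1}$.
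\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GM}\,(1) and (2)]
Below, $\equiv$ means congruence modulo $\F_{k+1}$. For $x,w\in\F_k$, the defining series give
\[\Phi(x,y)\equiv\Phi(y,x)\equiv x+y,\qquad
(1+x)\cdot a\equiv a-dx,\qquad \kappa(a+w)\equiv\kappa(a)+dw .\]

\emph{Surjectivity.} Let $b\in\MC(\h)$. We construct $a_k\in\g_{-1}$ and $f_k\in1+\h_0$ such that $\kappa(a_k)$ and $w=f_k\cdot b-\varphi(a_k)$ lie in $\F_k$. Start with $a_1=0$ and $f_1=1$. By \eqref{eq:bianchi}, $d\kappa(a_k)\equiv0$. Since $f_k\cdot b$ is a Maurer--Cartan element, $\varphi\kappa(a_k)+dw\equiv0$. As $\gr_k\varphi$ is a quasi-isomorphism, there are $v\in\F_k\g_{-1}$ and $x\in\F_k\h_0$ with
\[\kappa(a_k)+dv\equiv0,\qquad w-\varphi(v)\equiv dx .\]
Set $a_{k+1}=a_k+v$ and $f_{k+1}=(1+x)\cc f_k$. In the limit we get $a\in\MC(\g)$ and $f$ with $f\cdot b=\varphi(a)$.

\emph{Injectivity.} Let $a,a'\in\MC(\g)$ and suppose that $f\cdot\varphi(a)=\varphi(a')$. We construct $g_k\in1+\g_0$ and $f_k\in1+\F_k\h_0$ such that $a_k=g_k\cdot a$ satisfies
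\[a_k-a'\in\F_k\g,\qquad f_k\cdot\varphi(a_k)=\varphi(a').\]
Start with $g_1=1$ and $f_1=f$. Write $f_k=1+y$. Then $d(a_k-a')\equiv0$ and $\varphi(a_k-a')\equiv dy$. So there are $x\in\F_k\g_0$ and $u\in\F_k\h_1$ with
\[dx\equiv a_k-a',\qquad\varphi(x)\equiv y+du .\]
By Lemma~\ref{lem:integrable}, some $\sigma\equiv1+du$ fixes $\varphi(a_k)$. Set
\[g_{k+1}=(1+x)\cc g_k,\qquad f_{k+1}=f_k\cc\sigma\cc\varphi(1+x)^{-1}.\]
These satisfy the conditions for $k+1$. The limit $g$ of the $g_k$ satisfies $g\cdot a=a'$.

If $\h_1=0$, take $\sigma=1$. Then $f_k\cc\varphi(g_k)=f$ for all $k$, so $\varphi(g)=f$ and the functor is full. Suppose also that $\g_1=0$. If $1+x$ fixes $a$, with $x\in\F_k\g_0$ and $\varphi(x)=0$, then $x$ is a cycle of $\gr_k\g$ with zero image. It is therefore a boundary, hence zero in $\gr_k\g$. By induction $x=0$, so the functor is faithful.
\end{proof}

\begin{corollary}\label{cor:properads}
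Let $C$ be an $\Sy$-free weighted coproperad over any commutative ring. Every quasi-isomorphism of dg properads $Q\to Q'$ induces a bijection
\[\pi_0\Del(\g_{C,Q})\cong\pi_0\Del(\g_{C,Q'}).\]
\end{corollary}

\begin{proof}
The complex $\gr_k\g_{C,Q}=\Hom_\Sy(C_k,Q)$ is a product of shifts of the complexes $Q(m,n)$. So the induced morphism is a filtered quasi-isomorphism.
\end{proof}

\subsection{Failure of invariance}

\begin{proof}[Proof of Theorem~\ref{thm:GM}\,(3)]
The ring $\overline R=R/pR$ is non-zero. Let $\h$ be the free $\overline R$-module on elements $u,v,\alpha,c$ of degrees $1,0,-1,-1$. Set $du=v$, and let $d$ vanish on $v,\alpha,c$. Filter it by
\[\F_1\h=\h,\qquad\F_2\h=\dots=\F_{p+1}\h=\overline Rc,\qquad\F_{p+2}\h=0 .\]
Let $K$ be the graph $K_{\{0\},\{1,\dots,p\}}$. For $t\in\Gamma(\cP,\h)$, let $\chi(t)$ be the coefficient of the basis tensor $K\otimes\alpha\otimes v^{\otimes p}$. Define $\rho(t)=t_1+\chi(t)c$, where $t_1$ is the component of arity one. We check that this is a complete $\Gamma\cP$-algebra.

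Up to a sign, $\chi(dt)$ is the sum of the coefficients in $t$ of the $p$ tensors obtained by replacing one $v$ by $u$. These coefficients are equal by invariance. Hence $\chi(dt)=0$, and $\rho$ is a chain map.

Let $t\in\Gamma(\cP,\Gamma(\cP,\h))$. By \eqref{eq:comp}, the value of $\chi$ on its monadic product is a sum of coefficients of $\nabla t$, indexed by the partitions of $K$ into connected blocks. Such a partition consists of a block $\{0\}\cup J$ and singletons. By invariance, the coefficient depends only on $|J|$. As $p$ divides $\binom pj$ for $0<j<p$, only $J=\emptyset$ and $J=\{1,\dots,p\}$ contribute. These are exactly the two higher terms of $\rho(\Gamma(\cP,\rho)t)$, because $\chi$ does not involve $c$. So $\rho$ is an algebra structure.

The only non-zero higher operations have arity $p+1$ and values in $\overline Rc$, and they vanish if an input is a multiple of $c$. So $\rho$ is compatible with the filtration.

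The span $\g$ of $\alpha$ and $c$ is a subalgebra, and its inclusion in $\h$ is a filtered quasi-isomorphism. Since $p+1\geq3$, the product $\star$ vanishes, so every element of degree $-1$ is Maurer--Cartan. The group of $\g$ is trivial because $\g_0=0$. In $\h$, we have $v^-=-v$ and $dv=0$, so
\[(1+v)\cdot\alpha=\mathsf B(v,\alpha,-v)=\alpha+(-1)^pc .\]
Two distinct classes of $\g$ thus become equal in $\h$.
\end{proof}

\begin{corollary}
The functor $\pi_0\Del$ on complete $\Gamma\cP$-algebras over $R$ inverts all filtered quasi-isomorphisms if and only if $R$ is a $\QQ$-algebra. Over any other ring, no functor from these algebras to simplicial sets sends filtered quasi-isomorphisms to weak equivalences and has $\pi_0$ naturally isomorphic to $\pi_0\Del$.
\end{corollary}

\begin{remark}
The graph $K$ is a rooted tree, so the same example works for pre-Lie algebras with divided powers. Their gauge classes are therefore not homotopy invariant once the degree restriction of \cite{Ver23} is dropped. We do not construct higher homotopy groups in the favourable cases of Theorem~\ref{thm:GM}\,(2).
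\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:split}}\label{app}

A \emph{base} of a graph is a non-empty proper set $A$ of vertices such that every vertex outside $A$ has an edge to every vertex of $A$. A graph is \emph{series} if it has a base. The components of a base and of its complement are connected modules. So the irreducible series graphs are exactly the $K_{I,J}$, and no graph of $X$ is series.

The module $E\circ\cP$ has a basis of pairs $(H;(G_B))$ with $H$ irreducible. Call such a pair \emph{normal} unless $H=K_{1,l}$ for some $l\geq1$ and the graph in the bottom block is series. The next lemma is a form of modular decomposition \cite{Gal67} in which all blocks are connected.

\begin{lemma}\label{lem:normal}
Every graph $G$ with at least two vertices equals $H[G_B]$ for exactly one normal pair.
\end{lemma}

\begin{proof}
We first show that $H[G_B]$ is series if and only if $H$ is, whenever $|H|\geq2$. One direction is clear. For the other, let $A$ be a base of $H[G_B]$. If $A$ is a union of blocks, we are done. Otherwise some block $B$ meets both $A$ and its complement. Another block $B'$ receives an edge from $B$ if it meets $A$, and sends an edge to $B$ if it meets the complement. It cannot do both. Hence $A\setminus B$ is a union of blocks, and it is a base if it is non-empty. If it is empty, then $B$ is a base. In both cases $H$ is series.

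Suppose that $G$ is series. Then $H$ must be some $K_{I,J}$. Such decompositions correspond to the bases $A$ of $G$, the blocks being the components of $A$ and of its complement. The decomposition is normal exactly when $G|_A$ has no base, that is, when $A$ is a minimal base. Any two bases $A,A'$ are nested: vertices $a\in A\setminus A'$ and $a'\in A'\setminus A$ would be joined in both directions. So there is exactly one minimal base.

Suppose now that $G$ is not series. Let $M\neq N$ be maximal proper connected modules, and suppose that they meet. Their union is a connected module, hence the whole graph. Pick $y\in N\setminus M$. Each $x\in M\setminus N$ is related to all of $N$ as it is to $y$. This relation does not depend on $x$, because $M$ is a module. Since $G$ is connected, it is then series, a contradiction. So the maximal proper connected modules partition $G$. This gives $G=H[G_B]$, where $H$ is irreducible by maximality and is not series.

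For uniqueness, let $G=H[G_B]$ with $H$ a graph of $X$. Suppose that a proper connected module $M$ of $G$ meets two blocks. The blocks that it meets form a connected module of $H$, so it meets all of them. Pick a vertex outside $M$, in a block $B$. It is related in the same way to all of $M$, so $B$ is related in the same way to all other blocks. Then $H$ is series, a contradiction. Hence the blocks are the maximal proper connected modules of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Write $E\circ\cP=N\oplus N'$, where $N$ is spanned by the normal pairs and $N'$ by the others. The \emph{size} of a pair $(H;(G_B))$ is the number of edges of $H[G_B]$. The map $\mu$ sends this pair to $H[G_B]$ plus graphs with fewer edges. By Lemma~\ref{lem:normal}, $\mu|_N$ is unitriangular, hence an isomorphism over $\ZZ$. Let $s$ be its inverse.

Let $\nu=(K_{1,l};G_0,\mathbf c)$ be a non-normal pair, where $\mathbf c$ is the family of top blocks. The series graph $G_0$ has a unique normal form $K_{i,j}[\mathbf a,\mathbf b]$. Put
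\[\eta_0(\nu)=(r_{i,j,l};\mathbf a,\mathbf b,\mathbf c)\in\Rel\circ\cP .\]
By uniqueness of the normal form, $\eta_0$ is equivariant.

Each pair occurring in $\delta\eta_0(\nu)$ yields a spanning subgraph of $K_{1,l}[G_0,\mathbf c]$. On each side of \eqref{eq:rel}, the full graph occurs only for the partition with one block, and then exactly once. Therefore
\[\delta\eta_0(\nu)=\nu-\big(K_{i,1};\mathbf a,K_{j,l}[\mathbf b,\mathbf c]\big)+(\text{pairs of smaller size}).\]
The second pair is normal: either $i\geq2$, or $\mathbf a$ is a single graph that is not series.

Order the pairs by size, placing the normal ones first within each size. The equivariant endomorphism $\tau$ of $E\circ\cP$ that is the identity on $N$ and $\delta\eta_0$ on $N'$ is unitriangular in every arity. So it is invertible over $\ZZ$, and
\[E\circ\cP=N\oplus\delta\eta_0(N').\]
Let $\eta=\eta_0\,\mathrm{pr}_{N'}\,\tau^{-1}$. Then $\delta\eta$ is the projection onto the second summand. Since $\mu\delta=0$, the map $s\mu$ is the projection onto the first. Hence $s\mu+\delta\eta=\id$.
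\end{proof}

\begin{thebibliography}{GKK26}

\bibitem[AG81]{AG81} A. Agrachev and R. Gamkrelidze, \emph{Chronological algebras and nonstationary vector fields}, J. Soviet Math. 17 (1981).

\bibitem[Ces15]{Ces15} A. Cesaro, \emph{On PreLie algebras with divided symmetries}, arXiv:1509.05599.

\bibitem[CV25a]{CV25} R. Campos and B. Vallette, \emph{Integration theory of Lie-graph algebras}, arXiv:2510.06934.

\bibitem[CV25b]{CV25b} R. Campos and B. Vallette, \emph{Universal constructions in homotopical algebra}, arXiv:2510.06941.

\bibitem[DR15]{DR15} V. Dolgushev and C. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).

\bibitem[DSV16]{DSV16} V. Dotsenko, S. Shadrin and B. Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. 16 (2016).

\bibitem[Foi17]{Foi17} L. Foissy, \emph{Algebraic structures associated to operads}, arXiv:1702.05344.

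\bibitem[Fre00]{Fre00} B. Fresse, \emph{On the homotopy of simplicial algebras over an operad}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Gal67]{Gal67} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967).

\bibitem[GKK26]{GKK26} L. Guo, J.-H. Kim, J.-W. Kim, S. Kim, S. Lee and J.-R. Li, \emph{A Hopf algebraic theory of the quantum Magnusian}, arXiv:2609.33587.

\bibitem[GM88]{GM88} W. Goldman and J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

\bibitem[Laz55]{Laz55} M. Lazard, \emph{Lois de groupes et analyseurs}, Ann. Sci. \'Ecole Norm. Sup. 72 (1955).

\bibitem[LR06]{LR06} J.-L. Loday and M. Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. 592 (2006).

\bibitem[MR22]{MR22} A. Milham and C. Rogers, \emph{On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.

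\bibitem[Mur06]{Mur06} A. Murua, \emph{The Hopf algebra of rooted trees, free Lie algebras, and Lie series}, Found. Comput. Math. 6 (2006).

\bibitem[RiL23]{RiL23} V. Roca i Lucio, \emph{Higher Lie theory in positive characteristic}, arXiv:2306.07829.

\bibitem[Ver23]{Ver23} M. Verstraete, \emph{Pre-Lie algebras with divided powers and the Deligne groupoid in positive characteristic}, arXiv:2310.20300.

\bibitem[Ver25]{Ver25} M. Verstraete, \emph{Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.

\end{thebibliography}

\end{document}
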